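\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\theoremstyle{definition}
\newtheorem{Defi}[Theo]{Definition}
\newtheorem{Exa}[Theo]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\hdp}{Hdep}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Hilbert depth in any number of variables]{Hilbert depth of graded
modules over polynomial rings in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a polynomial ring in $n$ variables of arbitrary positive degrees.
We characterise the Hilbert series of graded $R$--modules of depth at least
$n-1$ by finitely many families of linear inequalities, indexed by the
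semimodules over the semigroup generated by the degrees. For $n=2$ this is the
criterion of Moyano-Fern\'andez and Uliczka for positive Hilbert depth. We then
determine all gradings for which positive Hilbert depth has a finite criterion
of this kind: they are those in which at most two degrees are maximal with
respect to divisibility. Finally, for $1\le r\le n-2$ there are gradings for
which no system of homogeneous linear inequalities describes Hilbert depth at
least $r$.
\end{abstract}

\maketitle

\section{Introduction and Review}

The aim of this article is to determine how far the criterion of \cite{MU} for
positive Hilbert depth extends beyond polynomial rings in two variables.

Let $\FF$ be a field and $R=\FF[X_1,\dots,X_n]$ with $\deg X_i=d_i\ge1$. All
modules are finitely generated and $\ZZ$--graded. We write
$h_M(k)=\dim_\FF M_k$ for the Hilbert function of $M$ and
$H_M=\sum_kh_M(k)t^k$ for its Hilbert series. The notation $H\ge0$ means that
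the series $H$ has no negative coefficient. Depth refers to the ideal
$(X_1,\dots,X_n)$, and the zero module has infinite depth. The \emph{Hilbert
depth} $\hdp(M)$ is the largest depth of a module with Hilbert series $H_M$.

For the standard grading, Uliczka \cite{U} proved that $\hdp(M)\ge r$ if and
only if $(1-t)^rH_M\ge0$. For two variables of coprime degrees $\alpha,\beta$,
Moyano-Fern\'andez and Uliczka \cite[Thm.~3.13]{MU} showed that $\hdp(M)>0$ is
equivalent to
\begin{equation}\tag{$\star$}
\sum_{i\in I}h_M(k+i)\le\sum_{j\in J}h_M(k+j)\qquad\text{for all }k\in\ZZ,
\end{equation}
where $[I,J]$ runs through the finite set of \emph{fundamental couples} of the
semigroup $\langle\alpha,\beta\rangle$. In \cite[Sect.~3.5]{MU} they remove the
coprimality assumption and indicate an extension to more variables whose
degrees take only two coprime values.

Katth\"an, Moyano-Fern\'andez and Uliczka \cite[Thm.~6.1]{KMU2} restated
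$(\star)$ as the nonnegativity of $H_MH_N/H_R$ for the torsion-free modules $N$
over $\FF[t^\alpha,t^\beta]$. They also characterised positive Hilbert depth
for the standard bigrading, and gave necessary inequalities for any Hilbert
depth which are not sufficient in general. In \cite{KMU1} they found series $H$
such that $2H$ is a Hilbert series but $H$ is not.

In two variables, positive depth is the same as depth at least $n-1$. So there
are two ways to generalise $(\star)$, and we settle both.

In Section 3 we prove a finite linear criterion for $\hdp(M)\ge n-1$, valid for
all $n$ and all degrees (Theorem \ref{T1}). Its short proof uses Hall's
marriage theorem.

Section 4 deals with $\hdp(M)>0$. Call a degree \emph{maximal} if it is not a
proper divisor of any $d_i$. Our main result, Theorem \ref{T2}, says that a
finite linear criterion exists if and only if there are at most two distinct
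maximal degrees. For every other grading there is no criterion, linear or not,
that inspects only a bounded number of consecutive coefficients at a time.
Theorem \ref{T3} adds that even infinitely many linear inequalities fail if the
degrees are pairwise coprime and three of them exceed $1$. It also shows that
$n-1$ cannot be replaced in Theorem \ref{T1} by any $r$ with $1\le r\le n-2$.

\section{Preliminary results}

\subsection{Decompositions and splittings}

The only result we need from \cite{MU} is the following.

\begin{Lem}[{\cite[Thm.~2.1, Cor.~2.2, Prop.~2.4]{MU}}]\label{Ldec}
A Laurent series is the Hilbert series of an $R$--module if and only if it has
the form
\begin{equation}\label{Edec}
\sum_{I\subseteq\{1,\dots,n\}}\frac{Q_I(t)}{\prod_{i\in I}(1-t^{d_i})}
\end{equation}
with nonnegative $Q_I\in\ZZ[t,t^{-1}]$. It is the Hilbert series of a module of
positive depth if and only if it has such a form with $Q_\emptyset=0$.
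\end{Lem}

Let $D$ be a nonempty finite set of positive integers and $L=\lcm(D)$. Let
$\cF$ be the set of functions $h:\ZZ\to\NN_0$ vanishing for $k\ll0$. Intervals
are intervals of integers, and their length is their number of elements.

\begin{Defi}
A \emph{splitting} of $h$ on an interval $E$ is a family of functions
$f_d:E\to\NN_0$, $d\in D$, such that
\[
h=\sum_{d\in D}f_d\ \text{ on }E,\qquad f_d(k)\le f_d(k+d)\ \text{ whenever }k,k+d\in E.
\]
If one exists, we say that $h$ \emph{splits} on $E$. In a \emph{real splitting}
the $f_d$ may take values in $\RR_{\ge0}$.
\end{Defi}

If $d$ divides another element $d'$ of $D$, then $f_d$ can be added to
$f_{d'}$. Hence only the maximal elements of $D$ matter. Since $0\le f_d\le h$,
compactness shows that $h$ has a (real) splitting on $\ZZ$ as soon as it has
one on every finite interval.

Suppose that $D=\{d_1,\dots,d_n\}$. By Lemma \ref{Ldec}, the Hilbert function
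of a module of positive depth splits on $\ZZ$. Conversely, a splitting on a
finite interval $E$ has a \emph{standard extension} to $\ZZ$: put $f_d=0$ to
the left of $E$, and $f_d(k)=f_d(k-d)$ to the right of $E$. Then
$(1-t^d)\sum_kf_d(k)t^k$ is a nonnegative Laurent polynomial, so $\sum_df_d$ is
the Hilbert function of a module of positive depth.

\begin{Defi}
The set $D$ is \emph{local} if there is a $w$ such that every $h\in\cF$ which
splits on all intervals of length $w$ has a real splitting on $\ZZ$. A
\emph{hole} of $D$ is a function $h\in\cF$ such that $2h$ splits on $\ZZ$ but
$h$ does not.
\end{Defi}

\begin{Lem}\label{Lmod}
Let $D=\{d_1,\dots,d_n\}$.

a) If $D$ is not local, then for every $w$ there is a module $M$ with
$\hdp(M^{\oplus\lambda})=0$ for all $\lambda\ge1$, although on each interval of
length $w$ the function $h_M$ agrees with the Hilbert function of a module of
positive depth.

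b) If $D$ has a hole, then there is a module $M$ with $\hdp(M)=0$ and
$\hdp(M\oplus M)>0$.
\end{Lem}

\begin{proof}
In a), let $h$ split on all intervals of length $w$ without having a real
splitting on $\ZZ$. In b), let $h$ be a hole. Choose $u\le v$ such that $h$
vanishes below $u$ and has no real splitting, respectively no splitting, on
$[u,v]$. Let $(f_d)$ be the standard extension of a splitting of $h$ on
$(v-w,v]$ in a), and of a splitting of $2h$ on $[u,v]$ in b). The function
equal to $h$ for $k\le v$ and to $\sum_df_d$ for $k>v$ has a generating series
of the form \eqref{Edec}. So it is $h_M$ for some module $M$.

In a), $h_M$ splits on every interval of length $w$, and no positive multiple
of $h_M$ splits on $[u,v]$. In b), $h_M$ does not split, whereas $2h_M$ is
split by the functions equal to $f_d$ for $k\le v$ and to $2f_d$ for $k>v$.
These are eventually $d$--periodic, so Lemma \ref{Ldec} applies.
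\end{proof}

\subsection{Changing the degrees}

For a divisor $e$ of $L$ put
\[
D:e=\{d/\gcd(d,e)\mid d\in D\},\qquad D_e=\{d/e\mid d\in D,\ e\mid d\}.
\]

\begin{Lem}\label{Lred}
If $D$ is local, then so are $D:e$ and, if it is nonempty, $D_e$. If $D:e$ has
a hole, then so does $D$.
\end{Lem}

\begin{proof}
Let $D'$ be $D:e$ or $D_e$. It suffices to attach to each $h\in\cF$ a function
$\tilde h\in\cF$, depending additively on $h$, with two properties:
\begin{enumerate}
\item If $\tilde h$ has a (real) splitting on $\ZZ$ for $D$, then $h$ has one
for $D'$.
\item If $E$ is an interval and $h$ splits on $\{k\mid ek\in E\}$ for $D'$,
then $\tilde h$ splits on $E$ for $D$.
\end{enumerate}
In both cases we put $\tilde h(ek)=h(k)$.

For $D'=D_e$ let $\tilde h$ vanish outside $e\ZZ$. Then (2) is clear. If
$(f_d)$ is a real splitting of $\tilde h$ and $e\nmid d$, then
$f_d(ek)\le\tilde h(ek+d)=0$. This gives (1).

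For $D'=D:e$ define $\tilde h(k)=\sum_{d\in D}\tilde h(k-d)$ recursively for
$k\notin e\ZZ$, starting with zeros. Restriction to $e\ZZ$ gives (1). For (2),
write $h=\sum_{d\in D}f_d$, where $f_d$ is nondecreasing in steps of
$d/\gcd(d,e)$. We define $\tilde f_d$ on $E$ from left to right, reading values
outside $E$ as $0$. Put $\tilde f_d(ek)=f_d(k)$. For $k\notin e\ZZ$ first put
$\tilde f_d(k)=\tilde f_d(k-d)$ for all $d$. These numbers add up to at most
$\tilde h(k)$. Add the difference to one $\tilde f_d(k)$ with
$\gcd(d,e)\nmid k$; such a $d$ exists because $e$ is the least common multiple
of the numbers $\gcd(d,e)$. Nothing is ever added on a class modulo $d$ that
meets $e\ZZ$. Hence $(\tilde f_d)$ is a splitting.
\end{proof}

We shall use the following special case. Suppose that each of three elements of
$D$ fails to divide the least common multiple of all other elements. Then there
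are distinct primes $p_1,p_2,p_3$ such that $p_i$ occurs to a higher power in
the $i$th of these elements than in any other element of $D$. Hence
\begin{equation}\label{Eprimes}
\text{the maximal elements of }D:(L/p_1p_2p_3)\text{ are }p_1,p_2,p_3.
\end{equation}

\section{The case $\hdp(M)\ge n-1$}

Let $\Gamma=\NN_0d_1+\dots+\NN_0d_n$ and $\delta=\gcd(d_1,\dots,d_n)$. By a
\emph{semimodule} we mean a set $\Delta$ with $0\in\Delta\subseteq\delta\NN_0$
and $\Delta+\Gamma\subseteq\Delta$. Since $\delta\NN_0\setminus\Gamma$ is
finite, there are only finitely many semimodules, and
\[
P_\Delta(t)=\prod_{i=1}^n(1-t^{d_i})\cdot\sum_{k\in\Delta}t^k
\]
is a polynomial.

\begin{Theo}\label{T1}
Let $H$ be a Laurent series such that $Q=H\prod_i(1-t^{d_i})$ lies in
$\ZZ[t,t^{-1}]$. Then $H$ is the Hilbert series of an $R$--module of depth at
least $n-1$ if and only if $P_\Delta H\ge0$ for all semimodules $\Delta$.
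\end{Theo}

\begin{proof}
For any presentation $Q=\sum_{i\in I}t^{u_i}-\sum_{j\in J}t^{v_j}$, the
coefficient of $t^k$ in $P_\Delta H$ is
\begin{equation}\label{Ehall}
\#\{i\in I\mid k-u_i\in\Delta\}-\#\{j\in J\mid k-v_j\in\Delta\}.
\end{equation}

Let $H=H_N$, where $N$ has depth at least $n-1$. By the Auslander--Buchsbaum
formula there is a resolution
\[
0\longrightarrow\bigoplus_{j\in J}R(-v_j)\longrightarrow
\bigoplus_{i\in I}R(-u_i)\longrightarrow N\longrightarrow0 .
\]
Its matrix has a nonzero minor of size $|J|$. A nonzero term of this minor
gives an injection $\sigma:J\to I$ with $v_j-u_{\sigma(j)}\in\Gamma$ for all
$j$. Then $k-v_j\in\Delta$ implies $k-u_{\sigma(j)}\in\Delta$, so \eqref{Ehall}
is nonnegative.

Conversely, assume the inequalities and fix a presentation of $Q$. Join
$j\in J$ to $i\in I$ if $v_j-u_i\in\Gamma$. We claim that every nonempty
$B\subseteq J$ has at least $|B|$ neighbours. Indices whose $v_j$ differ modulo
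$\delta$ have no common neighbour, so we may assume that all $v_j$, $j\in B$,
are congruent. Let $k$ be the largest of them. Then
$\Delta=\bigcup_{j\in B}(k-v_j+\Gamma)$ is a semimodule. In \eqref{Ehall} the
first set consists of the neighbours of $B$, and the second set contains $B$.
This proves the claim.

Hall's theorem \cite{Ha} now gives an injection $\sigma:J\to I$ and monomials
$m_j$ of degree $v_j-u_{\sigma(j)}$. The module
\begin{equation}\label{EN}
\bigoplus_{j\in J}\bigl(R/(m_j)\bigr)(-u_{\sigma(j)})\ \oplus
\bigoplus_{i\notin\sigma(J)}R(-u_i)
\end{equation}
has Hilbert series $H$ and depth at least $n-1$.
\end{proof}

For $n=2$ and coprime degrees, the inequalities of Theorem \ref{T1} are
condition $(\star)$ in the form given to it in \cite[Thm.~6.1]{KMU2}.

\begin{Exa}
For the degrees $3,4,5$ there are four semimodules, obtained by deleting a
subset of $\{1,2\}$ from $\NN_0$. Write $Q=\sum_kq_kt^k$. Then $H$ is the
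Hilbert series of a module of depth at least $2$ if and only if
\[
\sum_{j\le k}q_j\ge\max(q_{k-1},0)+\max(q_{k-2},0)\qquad\text{for all }k\in\ZZ.
\]
\end{Exa}

\section{The case $\hdp(M)>0$}

\subsection{Finite criteria}

We can now state the main result.

\begin{Theo}\label{T2}
The following are equivalent.
\begin{enumerate}
\item[(a)] There are at most two distinct maximal degrees among
$d_1,\dots,d_n$.
\item[(b)] There is a finite set $\mathcal P\subseteq\RR[t,t^{-1}]$ such that
an $R$--module $M$ has positive Hilbert depth if and only if $PH_M\ge0$ for all
$P\in\mathcal P$.
\item[(c)] There is a $w$ with the following property. If on each interval of
length $w$ the function $h_M$ agrees with the Hilbert function of some module
of positive depth, then $\hdp(M^{\oplus\lambda})>0$ for some $\lambda\ge1$.
\end{enumerate}
If the maximal degrees are $\alpha$ and $\beta$, possibly equal, one can take
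for $\mathcal P$ the polynomials $P_\Delta$ of the ring $\FF[X,Y]$ with
$\deg X=\alpha$ and $\deg Y=\beta$.
\end{Theo}

The implication (b)$\Rightarrow$(c) is clear, since each coefficient of $PH_M$
involves a bounded number of consecutive values of $h_M$.

\begin{proof}[Proof of (a)$\Rightarrow$(b)]
We have
$P_\Delta/(1-t^\alpha)=(1-t^\beta)\sum_{k\in\Delta}t^k\ge0$, and likewise with
$\alpha$ and $\beta$ interchanged. Each $d_i$ divides $\alpha$ or $\beta$, so
$P_\Delta/(1-t^{d_i})\ge0$ for all $i$. By Lemma \ref{Ldec} the inequalities
are necessary.

For sufficiency we reduce to dimension one, as in \cite[Sect.~3.2]{MU}. Write
$H_M$ in the form \eqref{Edec}; we may assume $Q_\emptyset\ne0$. In each term
with $I\neq\emptyset$, expand all factors but one by
\[
\frac1{1-t^d}=\sum_{j=0}^{N-1}t^{jd}+\frac{t^{Nd}}{1-t^d}.
\]
This gives $H_M=Q_\emptyset+G+G'$. Here $G$ is a finite sum of series
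$t^k/(1-t^{d_i})$, and $G'$ is the Hilbert series of a module of positive depth
whose initial degree tends to infinity with $N$.

Let $H'=Q_\emptyset+G$ and let $N$ be large. Up to the degree of
$P_\Delta Q_\emptyset$, the coefficients of $P_\Delta H'$ are those of
$P_\Delta H_M$. In higher degrees they are those of $P_\Delta G$. Hence
$P_\Delta H'\ge0$ for all $\Delta$. As $(1-t^\alpha)(1-t^\beta)H'$ is a Laurent
polynomial, Theorem \ref{T1} shows that $H'$ is the Hilbert series of an
$\FF[X,Y]$--module of positive depth. Its coefficients are bounded, so by Lemma
\ref{Ldec} it is a finite sum of series $t^k/(1-t^\alpha)$ and
$t^k/(1-t^\beta)$. Thus $H_M=H'+G'$ has the form \eqref{Edec} with
$Q_\emptyset=0$.
\end{proof}

By Lemma \ref{Lmod}, the implication (c)$\Rightarrow$(a) amounts to the
following assertion.

\begin{Prop}\label{Pmain}
A set $D$ with at least three maximal elements is not local.
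\end{Prop}

Its proof occupies the next three subsections.

\subsection{Flows}

For $d\in D$ and $k\in\ZZ$, the \emph{edge $(d,k)$ of colour $d$} starts at $k$
and ends at $k+d$. A \emph{$d$--path} from $u$ to $v$ consists of the edges
$(d,u),(d,u+d),\dots,(d,v-d)$. Its points are $u,u+d,\dots,v$.

\begin{Defi}
A \emph{flow} is a family $\varphi$ of functions
$\varphi_d:\ZZ\to\RR_{\ge0}$, $d\in D$, such that
\[
\partial\varphi(k):=\varphi_d(k)-\varphi_d(k-d)
\]
does not depend on $d$. We call $\varphi_d(k)$ the \emph{load} of the edge
$(d,k)$. The edges with positive load form the \emph{support}, and $\varphi$ is
\emph{finite} if its support is. A \emph{subflow} of $\varphi$ is a flow whose
support is contained in that of $\varphi$.
\end{Defi}

Finite flows generalise the balanced couples of \cite{MU} to any number of
colours. If $\psi$ is a finite flow and $h=\sum_df_d$, then
\begin{equation}\label{Epair}
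-\sum_k\partial\psi(k)h(k)=\sum_{d,k}\psi_d(k)\bigl(f_d(k+d)-f_d(k)\bigr).
\end{equation}
So the left side is nonnegative whenever $h$ has a real splitting on $\ZZ$.

A flow $\varphi$ is \emph{coherent} if for some $x\in\ZZ$ there is a function
$\mu_x:\ZZ/L\ZZ\to\RR$ with
\begin{equation}\label{Ecoh}
\varphi_d(k)=\sum_{j\equiv k\ (\mathrm{mod}\ d)}\mu_x(j)
\qquad\text{for }d\in D,\ x-d\le k<x.
\end{equation}
Adding $\partial\varphi(x)$ to $\mu_x(x)$ produces $\mu_{x+1}$, and conversely.
So such a function then exists for every $x$. Finite flows are coherent (take
$x\ll0$), and so is the sum of all translates of a finite flow by the multiples
of some $T>0$. For $z\in\ZZ$, let $\pi_z$ be the flow with load $1$ on the
edges $(d,k)$ with $k\equiv z\pmod d$, and load $0$ elsewhere. It is coherent
too. Any flow which is a linear combination of coherent flows is coherent.

\begin{Defi}
An \emph{obstruction} is a coherent flow $\varphi$ whose support contains an
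edge that has load $0$ in every finite subflow of $\varphi$.
\end{Defi}

\begin{Prop}\label{Pobs}
If $D$ admits an obstruction, then $D$ is not local.
\end{Prop}

\begin{proof}
Let $\varphi$ be an obstruction. After a translation, the edge in the
definition is $(d_0,0)$. Fix $w\ge1$.

\emph{Step 1: closing the flow.} Put $x=-w-L$ and $y=w+1$. Define a function
$\gamma$ as $\mu_x$ on $[x-L,x)$, as $\partial\varphi$ on $[x,y)$, as $-\mu_y$
on $[y,y+L)$, and as $0$ elsewhere. By \eqref{Ecoh}, the function
$k\mapsto\sum_{i\ge0}\gamma(k-id)$ equals $\varphi_d$ on $[x,y)$ and vanishes
outside $[x-L,y+L)$. To remove negative values add, for each $z$ in
$[x-L,x)\cup[y,y+L)$, a large multiple of the flow consisting of one path of
each colour from $z$ to $z+L$. The result is a finite flow $\psi$. It agrees
with $\varphi$ on all edges starting in $[-w,w]$, and it vanishes on all edges
starting before $-w-2L$.

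\emph{Step 2: a function without a real splitting.} For a positive integer $N$
let
\[
e_{d,k}=\begin{cases}
-1&\text{if }(d,k)=(d_0,0),\\
N&\text{if }-w-3L\le k\le w\text{ and }\psi_d(k)=0,\\
0&\text{otherwise.}
\end{cases}
\]
Put $g_d(k)=\sum_{i\ge1}e_{d,k-id}$ and $h=\sum_dg_d$. Applied to $(g_d)$, the
right side of \eqref{Epair} equals $-\psi_{d_0}(0)<0$. So $h$ has no real
splitting on $\ZZ$.

\emph{Step 3: local splittings.} Let $E$ be an interval of length $w$. If
$\max E\le0$, then $(g_d)$ is a splitting on $E$. Since $h$ is $L$--periodic
beyond $w$, only finitely many other intervals have to be considered. Let $E$
be one of them, so that $\min E>-w$.

The real functions on $E$ with a real splitting form the cone generated by the
restrictions of the indicator functions of the sets $\{k+d,k+2d,\dots\}$. This
cone is rational and polyhedral. Hence it is defined by finitely many
inequalities $\sum_{j\in E}p(j)h(j)\ge0$. Fix one of them and extend $p$ by
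zero. Then $\chi_d(k)=\sum_{i\ge1}p(k+id)$ is nonnegative and defines a flow
with $\partial\chi=-p$. Moreover
\[
\sum_jp(j)h(j)=\sum_{d,k}e_{d,k}\,\chi_d(k).
\]
If $\chi$ is positive on an edge with $e_{d,k}=N$, this is nonnegative for
large $N$.

Otherwise $\chi$ vanishes on all edges starting in $[-w-3L,-w-2L)$. As $\chi_d$
is $d$--periodic to the left of $E$, all edges in the support of $\chi$ start
in $E$. If $\chi_{d_0}(0)>0$, then $E\subseteq[-w,w]$, and $\chi$ is a finite
subflow of $\varphi$. This contradicts the choice of $(d_0,0)$. So
$\chi_{d_0}(0)=0$ and the sum is $0$.

For large $N$, therefore, $h$ has a real splitting on every interval of length
$w$; in particular $h\in\cF$. These splittings can be chosen rational, with a
common denominator $\lambda$. Then $\lambda h$ splits on every interval of
length $w$ but has no real splitting on $\ZZ$.
\end{proof}

To control finite subflows we use two more notions. A point $k$ is
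\emph{active} for $\varphi$ if, for every colour, some edge of that colour in
the support starts or ends at $k$. A subflow $\chi$ has $\partial\chi(k)=0$ at
all other points. A $d$--path from $u$ to $v$ in the support is a \emph{tie} if
none of its inner points is active and neither $(d,u-d)$ nor $(d,v)$ lies in
the support. For a tie and any subflow $\chi$ we have
\begin{equation}\label{Etie}
\partial\chi(u)=\chi_d(u)=\chi_d(v-d)=-\partial\chi(v).
\end{equation}

\subsection{Three families of obstructions}

The first construction is an arithmetic version of the classical example of
consistent distributions on a cycle that have no joint distribution, see
Vorob'ev \cite{V}.

\begin{Lem}\label{Lcyc}
The set $D$ admits an obstruction in each of the following cases.

a) $D=\{a,b,c\}$, where $\gcd(a,b,c)=1$ but no two elements are coprime.

b) $D=\{pq,qr,rs,sp\}$ with distinct primes $p,q,r,s$.
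\end{Lem}

\begin{proof}
In a) put $L_1=a$ and $L_2=b$. In b) put $L_1=pqr$, $L_2=rs$ and $c=sp$. Every
$d\ne c$ in $D$ divides $L_1$ or $L_2$, and $\gcd(L_1,L_2,c)=1$. Choose
$u\in L_1\ZZ$ and $v\in L_2\ZZ$ with $u+v\equiv1\pmod c$, and let
\[
\varphi=\pi_1+\pi_u+\pi_v-\pi_{u+v}.
\]
In each colour $d\ne c$ this agrees with $\pi_0+\pi_1$, and in colour $c$ it
agrees with $\pi_u+\pi_v$. So $\varphi$ is a nonzero coherent flow.

Suppose that $k$ is active. Then $k$ is $0$ or $1$ modulo each $d\neq c$. These
moduli are linked by common factors, so the residue is the same for all of
them. Thus $k$ has the same residue, $0$ or $1$, modulo $\gcd(c,L_1)>1$ and
modulo $\gcd(c,L_2)>1$. But the residues of $u$ are $0,1$ and those of $v$ are
$1,0$. Hence $k$ is congruent to neither $u$ nor $v$ modulo $c$, a
contradiction. So no point is active, and every finite subflow is zero.
\end{proof}

\begin{Lem}\label{Lpath}
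Let $D=\{a,b,c\}$ with $a=pq$, $c=qr$, $b=rs$, where $p,q,r,s>1$ and
$\gcd(a,b)=1$. Then $D$ admits an obstruction.
\end{Lem}

\begin{proof}
By symmetry we may assume $p<s$. Let $\tau$ be the remainder of $s$ modulo $p$,
so that $0<\tau<p\le s-\tau$. Put $\ell=qrs$ and $T=(s-\tau)c$. Then $T$ is
divisible by $a$ and $c$ but not by $b$, and
\[
\tau c<T<\ell=T+\tau c<2T.
\]
Let $x_0=x_p=0$. For $0<i<p$ choose $x_i\in[0,ar)$ with $x_i\equiv i\ell\pmod a$
and $x_i\equiv1\pmod r$. Note that $ar<\ell$ and
$x_{i+1}\equiv x_i+\ell\pmod a$. Let $\psi$ be the sum, over $0\le i<p$, of the
$b$--path and the $c$--path from $x_i$ to $x_i+\ell$ and the $a$--path from
$x_{i+1}$ to $x_i+\ell$, each with load $1$. This is a finite flow, and its
edges of colour $a$ lie in $q\ZZ$.

Choose $z$ with $z\equiv0\pmod b$ and $z\equiv b+q\pmod a$. Then
$z\equiv b\pmod c$. Let $\varphi$ be the sum of $\pi_z-\pi_0$ and all
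translates of $\psi$ by multiples of $T$. In colour $b$ the difference
$\pi_z-\pi_0$ vanishes. In colours $a$ and $c$ the paths of $\psi$ starting at
$0$ end beyond $T$, so their translates cover all edges of $\pi_0$. Hence
$\varphi$ is a coherent flow.

Within $r\ZZ$, the support of $\varphi$ in colours $b$ and $c$ consists of
\begin{itemize}
\item the $b$--paths from $jT$ to $jT+\ell$, for $j\in\ZZ$;
\item the $c$--paths from $jT$ to $jT+\tau c=(j-1)T+\ell$, for $j\in\ZZ$;
\item all edges of colour $c$ in the class $b+c\ZZ$.
\end{itemize}
Its edges of colour $a$ lie in $q\ZZ$ or in $b+q+a\ZZ$.

We check that the listed paths are ties. The $b$--paths have no points in
common, because $b\nmid T$ and $\ell<2T$. Neither do the $c$--paths, because
$\tau c<T$. An inner point $jT+ib$, $0<i<q$, of a $b$--path is not in $q\ZZ$.
It meets an edge of colour $c$ only if $i=1$. In that case it is congruent to
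$b$ modulo $a$ and meets no edge of colour $a$. An inner point of a $c$--path
lies in $q\ZZ$ and is congruent to neither $0$ nor $\ell$ modulo $T$. So it
lies on no $b$--path.

For a finite subflow $\chi$, equation \eqref{Etie} now gives
\[
\partial\chi(jT)=-\partial\chi(jT+\ell)=\partial\chi((j+1)T)\qquad\text{for all }j.
\]
These numbers must all vanish. Hence $\chi_b(0)=0$, whereas $\varphi_b(0)=1$.
\end{proof}

The third construction needs an arithmetical preparation.

\begin{Lem}\label{Lpar}
Any three distinct primes can be labelled $a,b,c$ so that there are integers
$m\ge1$ and $0<i<c$ with the following properties, where $\rho=b-ma$:
\[
m<\rho<ma,\qquad a\nmid c-i,\qquad ib\notin\{0,a,2a,\dots,mca\}+c\rho\ZZ.
\]
\end{Lem}

\begin{proof}
We shall always have $a<b$, and we put $m=\lceil b/(2a)\rceil$. As $b$ is odd,
we get $\rho<ma$ and $b\ge2a(m-1)+1$. Define $i$ by $0<i<c$ and
$i\equiv-a\lfloor c/2\rfloor\pmod c$. We claim that it suffices to achieve
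\begin{equation}\label{Epar}
m<\rho,\qquad im<\rho\lfloor c/2\rfloor,\qquad(c-i)m<\rho\lceil c/2\rceil.
\end{equation}
Indeed, suppose $ib=la+jc\rho$ with $0\le l\le mc$. Then
$(im-l)a=(jc-i)\rho$. Since $\gcd(a,\rho)=1$, we have $im-l=\kappa\rho$ and
$jc-i=\kappa a$ for an integer $\kappa$. Thus
$\kappa\equiv\lfloor c/2\rfloor\pmod c$ and $-(c-i)m\le\kappa\rho\le im$, which
contradicts \eqref{Epar}. So the third property holds. It also holds for $c-i$,
because $cb\equiv mca\pmod{c\rho}$. As $a$ does not divide both $i$ and $c-i$,
one of these two numbers has all the required properties.

Let the primes be $p_1<p_2<p_3$. We distinguish three cases.

I) $p_1=2$ and $p_3\ne2p_2+1$. Take $(a,b,c)=(p_2,p_3,2)$. Then \eqref{Epar}
just says $b>m(a+1)$. This holds for $m=1$ since $b\ge a+2$, and for $m=2$
since $b\ge2a+3$. For $m\ge3$ we have $b-m(a+1)\ge(m-2)(a-1)-1>0$.

II) $p_1=2$ and $p_3=2p_2+1$. Take $(a,b,c)=(2,p_3,p_2)$. Then $m=(c+1)/2$,
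$\rho=c$ and $i=1$, and \eqref{Epar} holds because $c\ge3$.

III) $p_1>2$. Call a pair $a<b$ of odd primes \emph{good} if $\rho\ge2m$. For a
good pair, \eqref{Epar} can fail only if $\rho=2m$ and $i=c-1$. The first
equation forces $m=1$ and $b=a+2$. The second says $c\mid a+2$. So they cannot
both hold, and it suffices to find a good pair among the three primes.

We have $\rho-2m=b-m(a+2)\ge(m-2)(a-2)-3$. Checking the small values of $m$
directly, we find that a pair with $a\ge5$ is good unless $b\in\{2a+1,2a+3\}$,
and that a pair with $a=3$ is good unless $b\in\{7,13,19\}$. Consequently
$(p_2,p_3)$ or $(p_1,p_3)$ is good, except for the triple $3,5,13$. There
$(3,5)$ is good.
\end{proof}

\begin{Lem}\label{Lstar}
Any set $D$ of three distinct primes admits an obstruction.
\end{Lem}

\begin{proof}
Use the notation of Lemma \ref{Lpar}. Write $b=\theta\rho+\tau$ with
$0\le\tau<\rho$. Then $\theta\ge2$ because $\rho<ma$, and $\tau>0$ because $b$
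is prime and $1<\rho<b$. Put $T=c\rho$, which is coprime to $a$ and $b$, and
\[
x_j=jT,\qquad z_j=jT+ib,\qquad y_j=jT+cb\qquad(j\in\ZZ).
\]
Let $\varphi$ be the sum of
\begin{itemize}
\item the $b$--paths from $x_j$ to $y_j$, the $a$--paths from $x_{j+1}$ to
$y_j$, and the $c$--paths from $x_{j+\theta}$ to $y_j$, each with load $1$;
\item load $1$ on all edges of colour $a$ in $a\ZZ$;
\item load $\theta$ on all edges of colour $c$ in $ib+c\ZZ$.
\end{itemize}
This is a flow, with $\partial\varphi=1$ at the $x_j$ and $\partial\varphi=-1$
at the $y_j$.

For any $x$, the number of $b$--paths that start before $x$ and end at or after
$x$ exceeds the corresponding number of $a$--paths by $1$, and that of
$c$--paths by $\theta$. So $F=\sum_{x-d\le k<x}\varphi_d(k)$ is positive and
the same for all three colours. Regard the restriction of $\varphi_d$ to
$[x-d,x)$ as a function on $\ZZ/d\ZZ$. By the Chinese remainder theorem, the
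product of these three functions divided by $F^2$ satisfies \eqref{Ecoh}. Thus
$\varphi$ is coherent.

Paths of the same colour have no points in common. Indeed, the paths of colours
$a,b,c$ span distances $mac$, $bc$, $\tau c$. The starting points of two of
them in the same residue class differ by at least $aT$, $bT$, $T$ respectively,
and these numbers are larger.

An active point lies on a $b$--path and belongs to $c\ZZ$ or $ib+c\ZZ$. So it
is one of the $x_j,y_j,z_j$. The points $x_j$ and $y_j$ are ends of paths of
every colour, hence inner points of none. The point $z_j$ lies on no $c$--path,
and by Lemma \ref{Lpar} on no $a$--path. Therefore:
\begin{itemize}
\item every $c$--path is a tie;
\item the $a$--path ending at $y_j$ is a tie if $a\nmid y_j$;
\item the $b$--path ending at $y_j$ is a tie if $a\nmid z_j$.
\end{itemize}
Since $a\nmid y_j-z_j=(c-i)b$, for each $j$ at least one of the last two
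statements applies.

Let $\chi$ be a finite subflow and $\xi_j=\partial\chi(x_j)$. By \eqref{Etie},
for every $j$ the number $\xi_{j+\theta}=-\partial\chi(y_j)$ equals $\xi_{j+1}$
or $\xi_j$. As $\theta\ge2$ and $\xi_j=0$ for $j\ll0$, all $\xi_j$ vanish. In
particular $\chi_b(0)=\xi_0=0$, whereas $\varphi_b(0)=1$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Proposition \ref{Pmain}]
Suppose that some local set has at least three maximal elements. Choose such a
set $D$ with the smallest least common multiple $L$, and discard its
non-maximal elements. Then no element of $D$ divides another.

Let $p$ be a prime dividing $L$. By Lemma \ref{Lred} the sets $D_p$ and $D:p$
are local, and their least common multiples are smaller than $L$. So each has
at most two maximal elements. All elements of $D_p$ are maximal, hence $p$
divides at most two elements of $D$. The elements of $D$ not divisible by $p$
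remain maximal in $D:p$, hence there are at most two of those as well. Thus
$|D|\le4$.

Suppose $|D|=4$. Then each prime $p\mid L$ divides exactly two elements, and
the other two are the maximal elements of $D:p$. Form a multigraph with vertex
set $D$ in which each prime joins the two elements it divides. If $p\mid d$,
then $d/p$ divides an element $d'$ with $p\nmid d'$. So $d$ is squarefree, and
all primes at $d$ other than $p$ lead to the same vertex $d'$, which is not an
end of $p$. There is at least one such prime, since otherwise $d=p$ would
divide another element of $D$. This holds for every prime at $d$. Hence there
are exactly two primes at $d$, and they lead to different vertices. The graph
is therefore a $4$--cycle, and Lemma \ref{Lcyc} b) applies.

Suppose $D=\{a,b,c\}$. Then $\gcd(a,b,c)=1$. If no two elements are coprime,
Lemma \ref{Lcyc} a) applies. So assume $\gcd(a,b)=1$. If $c\mid ab$, then
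$c=qr$ with $q=\gcd(a,c)$ and $r=\gcd(b,c)$. As no element divides another, $D$
is as in Lemma \ref{Lpath}. If $c\nmid ab$, then no element divides the least
common multiple of the other two. By \eqref{Eprimes}, Lemma \ref{Lred} and the
minimality of $L$, the set $D$ consists of three primes, and Lemma \ref{Lstar}
applies.

In every case $D$ admits an obstruction, contradicting Proposition \ref{Pobs}.
\end{proof}

This completes the proof of Theorem \ref{T2}.

\subsection{Infinite systems of inequalities}

A system of homogeneous linear inequalities, finite or not, cannot distinguish
$H_M$ from $2H_M$. The next theorem therefore rules out all such systems.

\begin{Theo}\label{T3}
a) Suppose that each of three maximal degrees fails to divide the least common
multiple of all other maximal degrees. This holds, for example, if the $d_i$
are pairwise coprime and three of them exceed $1$. Then there is an $R$--module
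$M$ with $\hdp(M)=0$ and $\hdp(M\oplus M)>0$.

b) For all $n,r$ with $1\le r\le n-2$ there are degrees $d_1,\dots,d_n$ and an
$R$--module $M$ with $\hdp(M)<r\le\hdp(M\oplus M)$.
\end{Theo}

\begin{proof}
a) By \eqref{Eprimes} and Lemmas \ref{Lmod} and \ref{Lred}, it suffices to find
a hole for three primes $c<a<b$.

Let $\varepsilon\in\{1,2\}$ be minimal such that $y=ab-\varepsilon a-b$ is not
divisible by $c$. If $\varepsilon=2$, then $c$ is odd. So in both cases
$a\ge c+\varepsilon$ and $b\ge c+\varepsilon+1$. Choose $0<i,j<c$ such that
$x_1=y-ib$ and $x_2=y-ja$ are divisible by $c$, and put
\[
z_1=x_1+\varepsilon a=(a-1-i)b,\qquad z_2=x_2+b=(b-\varepsilon-j)a.
\]
Neither $z_1$ nor $z_2$ is divisible by $c$. We have
$x_1\ge\varepsilon(b-a)>0$. Since $b-\varepsilon-j\ge2$, we also have
\[
x_2=(b-\varepsilon-j)(a-1)-(\varepsilon+j)\ge2c-(c+1)>0 .
\]

Consider the $a$--paths from $x_1$ to $z_1$ and from $x_2$ to $y$, and the
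$b$--paths from $x_1$ to $y$ and from $x_2$ to $z_2$. They lie in $(0,ab)$.
Their mirror images under $k\mapsto k^*=abc-k$ lie in $(ab,abc)$. Let $A$ be
the union of $a\ZZ$ and the points of the $a$--paths and their mirror images,
and define $B$ in the same way for $b$.

Write the points of the four paths as $ab-ua-vb$ with $0\le u<b$ and
$0\le v<a$. Then $v$ determines the class modulo $a$, and $u$ the class modulo
$b$. In the above order, the paths are
\begin{gather*}
\{v=i+1,\ 0\le u\le\varepsilon\},\qquad\{v=1,\ \varepsilon\le u\le\varepsilon+j\},\\
\{u=\varepsilon,\ 1\le v\le i+1\},\qquad\{u=\varepsilon+j,\ 0\le v\le1\}.
\end{gather*}
So the $a$--paths lie in distinct nonzero classes modulo $a$, and likewise for
$b$. Moreover, $A\cap B$ consists of $ab\ZZ$, the points $x_1,x_2,y,z_1,z_2$,
and their mirror images.

Let $f_c(k)$ be $1$ for the multiples $k$ of $c$ with $0<k<abc$, be $2$ for
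those with $k\ge abc$, and be $0$ elsewhere. We now prescribe the parities of
two further functions $f_a$ and $f_b$. Both are even for $k\le0$. On $A$, the
function $f_a$ is odd exactly on the path from $x_2$ to $y$ and its mirror
image. On $B$, the function $f_b$ is odd exactly on the path from $x_1$ to $y$
and its mirror image. Then $f_a+f_b+f_c$ is even on $A\cap B$ and for $k\le0$.
At every other point one of the two parities is still free, and we choose the
free parities so that the sum is even.

For $d=a,b$ let $f_d$ vanish for $k\le0$, and let $f_d(k)-f_d(k-d)$ be $1$ if
the prescribed parity changes and $0$ otherwise. Then $f_d$ vanishes on $d\ZZ$
and is constant along each $d$--path and each mirror image. Put
$h=(f_a+f_b+f_c)/2\in\cF$. By construction $2h$ splits.

Suppose that $(g_d)$ is a splitting of $h$, and let $u_d=2g_d-f_d$, so that
$u_a+u_b+u_c=0$. The function $h$ vanishes on $ab\ZZ\setminus c\ZZ$. This set
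contains arbitrarily large elements of $a\ZZ$, of $b\ZZ$, and of every nonzero
class modulo $c$. Hence $u_a=0$ on $a\ZZ$, $u_b=0$ on $b\ZZ$, and $u_c=0$
outside $c\ZZ$. It follows that
\[
u_a(z_1)=u_b(z_2)=u_a(y)+u_b(y)=0.
\]
Since $u_a$ and $u_b$ are nondecreasing along the paths of their colour,
\begin{align*}
-u_c(x_1)-u_c(x_2)&=u_a(x_1)+u_b(x_1)+u_a(x_2)+u_b(x_2)\\
&\le u_a(z_1)+u_b(y)+u_a(y)+u_b(z_2)=0.
\end{align*}
This says $g_c(x_1)+g_c(x_2)\ge1$. On the mirror images the inequality is
reversed, which gives $g_c(x_1^*)+g_c(x_2^*)\le1$. But $g_c$ is integral and
nondecreasing on $c\ZZ$, and $x_1,x_2<ab<x_1^*,x_2^*$. So the first inequality
forces $g_c(x_1^*)\ge1$ and $g_c(x_2^*)\ge1$, a contradiction. Thus $h$ is a
hole.

b) Let $R_0$ have three variables of degrees $2,3,5$ and $n-r-2$ variables of
degree $1$. Let $M_0$ be an $R_0$--module as in a). Adjoin $r-1$ variables of
degree $30$ to obtain $R$, and put $M=M_0\otimes_{R_0}R$. Then
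$\hdp(M\oplus M)\ge r$.

Suppose that $H_N=H_M$ for a module $N$ of depth at least $r$. By Lemma
\ref{Ldec}, the condition $\hdp(M_0)=0$ does not depend on the field, so we may
assume that $\FF$ is infinite. Every variable has a power of degree $30$. Hence
a general element of degree $30$ is $N$--regular. If $r>1$, it involves one of
the adjoined variables, and factoring it out eliminates that variable. After
$r-1$ such steps we obtain an $R_0$--module of positive depth with Hilbert
series $(1-t^{30})^{r-1}H_M=H_{M_0}$, a contradiction.
\end{proof}

\subsection{Remarks}

i) Each summand $R/(m_j)$ in \eqref{EN} has a filtration by shifted copies of
the modules $R/(X_i)$. So if $\hdp(M)\ge n-1$, then $H_M$ has a decomposition
\eqref{Edec} with $Q_I=0$ for $|I|<n-1$. Together with \cite[Cor.~2.5]{MU},
this shows that the decomposition invariant $\nu(M)$ of \cite{MU} equals
$\hdp(M)$ for all modules when $n\le3$.
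\medskip

ii) For every grading there is an infinite linear criterion in dimension one,
up to multiples. If $\dim M\le1$, then some $M^{\oplus\lambda}$ has positive
Hilbert depth if and only if $PH_M\ge0$ for all Laurent polynomials $P$ such
that $P/(1-t^{d_i})\ge0$ for all $i$.

Necessity follows from Lemma \ref{Ldec}. Conversely, the inequalities in Step 3
of Proposition \ref{Pobs} are of this kind, with $P=\sum_jp(j)t^{-j}$. So on
any given finite interval some multiple $\lambda h_M$ has a splitting $(f_d)$.
Let the interval begin before the support of $h_M$ and end with $2L$ points in
the range where $h_M$ is $L$--periodic. There $h_M(k)=h_M(k+L)$ forces
$f_d(k)=f_d(k+d)=\dots=f_d(k+L)$. Hence the standard extension splits
$\lambda h_M$ on all of $\ZZ$.
\medskip

iii) The examples of \cite[Sect.~3]{KMU1} in which $2H$ is a Hilbert series and
$H$ is not rest on the growth rate of the coefficients. In Theorem \ref{T3} a)
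both series are Hilbert series of modules of dimension one, and only their
Hilbert depths differ.
\medskip

iv) Two questions are not settled here. We do not know which gradings with at
least three maximal degrees, outside those of Theorem \ref{T3} a), allow an
exact criterion for positive Hilbert depth by infinitely many linear
inequalities. For $2\le r\le n-2$ we have shown that some gradings have no
linear criterion for $\hdp(M)\ge r$, but we have not classified those that do.

\end{document}
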